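\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{No Long and Winding Roads:\\ Sublinear Diameter in Basic Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks in which no agent can reduce her maximum distance to the others by changing a single link. In the basic network creation game of Alon, Demaine, Hajiaghayi and Leighton, the permitted change is to swap one incident edge for another. They showed in 2010 that an equilibrium on $n$ agents can have diameter $\Omega(\sqrt n)$. To our knowledge, no upper bound better than $O(n)$ was known.

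We prove that every such equilibrium has diameter $O(n^{\theta})$, where $\theta=\log 2/\log(1+\sqrt2)<0.787$. The same bound follows for the price of anarchy. When agents may instead buy a single edge at price $\alpha$, we obtain the bound $O((\alpha+1)^{1-\theta}n^{\theta})$ on the diameter. The proofs use stability to pack three disjoint balls into a ball of about twice the largest radius, at every scale.

The optimal exponent for general networks remains open. We determine it for vertex-transitive networks of bounded degree: it is $1/2$ for swaps, and $1/(k+1)$ when an agent may insert $k$ edges.
\end{abstract}

\section{Introduction}

Many social and communication networks are built by their participants, with no central designer, and nevertheless have short paths between all pairs of nodes. Network creation games, introduced by Fabrikant et al.~\cite{FLMPS03}, ask whether self-interest is enough to explain this. Each agent chooses links so as to be close to the others, and one studies how large the diameter can be at equilibrium.

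The answer depends on what the agents are able to do. A Nash equilibrium must withstand every change that an agent could make to her whole set of links, even though finding the best such change is computationally hard. Alon, Demaine, Hajiaghayi and Leighton \cite{ADHL13} therefore proposed the \emph{basic network creation game}, in which an agent only considers replacing one incident edge by another. This game has no price parameter, and its equilibria can be recognized in polynomial time.

For agents who minimize their \emph{average} distance, Alon et al.\ showed that single swaps already force the diameter down to $2^{O(\sqrt{\log n})}$. For agents who minimize their \emph{maximum} distance, they showed that equilibrium trees have diameter at most $3$, but that a certain two-dimensional torus is an equilibrium of diameter $\Theta(\sqrt n)$. This left the maximum version without a general upper bound. As far as we know, it has remained open whether an equilibrium can have diameter linear in $n$, and so be essentially as bad as a path.

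In this paper we show that it cannot. The reason is geometric. If an agent $v$ gains nothing from a link to $w$, then some vertex $x$ must be nearly as far as possible from both of them. A shortest path to $x$ from the midpoint of $v$ and $w$ must therefore reach a region that is close to neither. So every long shortest path has a long side branch. The branch is itself a shortest path, and repeating the argument produces a fractal of dimension larger than one inside the network.

\paragraph{Results}
Throughout, we write
\[
\lambda=1+\sqrt2,\qquad \theta=\frac{\log 2}{\log\lambda}=0.7864\ldots
\]
Our main result is that a network on $n$ agents in which no swap lowers the maximum distance of the swapping agent has diameter at most $292\,n^{\theta}$ (Theorem~\ref{thm.main}). This bounds the price of anarchy of the maximum version of the basic game (Corollary~\ref{cor.poa}). If instead no agent gains more than $\alpha$ by inserting one edge, the diameter is at most $4(4\alpha+5)^{1-\theta}n^\theta$ (Corollary~\ref{cor.priced}). The latter bound applies to the connected greedy equilibria \cite{Lenzner12} of the max-distance game with edge price $\alpha$.

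We do not close the gap between the exponents $1/2$ and $\theta$ in general. We do close it for the class of networks that contains the known examples. The tori of Alon et al.\ are vertex-transitive and have bounded degree. In dimension $k+1$ they withstand the insertion of $k$ edges and have diameter $\Theta(n^{1/(k+1)})$. We show that this exponent is optimal among vertex-transitive networks of bounded degree, for every $k$, and that the exponent $1/2$ is optimal for swaps in the same class (Theorem~\ref{thm.transitive}).

\paragraph{Related Work}
The max-distance game with priced edges is due to Demaine et al.~\cite{DHMZ12}. For a fixed price its Nash equilibria have diameter $2^{O(\sqrt{\log n})}$, and Schlegel \cite{Schlegel26} recently gave a matching lower bound at unit price. The price of anarchy of the sum game is now also known to be unbounded \cite{Sum26}. The plan of bounding the diameter through the growth of balls comes from \cite{DHMZ12}. In the max-distance argument there, an agent buys edges to the centers of many disjoint balls at once. That deviation is not available in our setting.

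The work closest to ours is \cite{ADHL13}, from which we take the model and Facts~\ref{fact.ecc} and~\ref{fact.torus}. Later work on the basic game has treated the structure of sum equilibria \cite{NPRS13,AAM23}, dynamics \cite{KL13}, agents with restricted interests \cite{CHKS12}, and agents with local information \cite{YY19}. It matters that either endpoint may swap an edge. If only a designated owner may move it, then even trees can be max-distance equilibria of linear diameter \cite{Ehsani11}.

For vertex-transitive networks we use the scaling limit theorem of Benjamini, Finucane and Tessera \cite{BFT17}. That paper also shows by elementary means that a transitive graph has superlinear size unless it resembles a circle. Our packing argument is in a similar spirit, with stability taking the place of symmetry as the source of branching.

\section{A Model of Single-Link Changes}

A \emph{network} is a finite connected simple graph $G=(V,E)$ on $n\geq2$ agents. We write $d_H$ for the distance in a graph $H$, and $d$ for $d_G$. We use both closed and open balls,
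\[
B(v,t)=\{y: d(v,y)\leq t\},\qquad B^\circ(v,t)=\{y: d(v,y)<t\}.
\]

\paragraph{Cost Model}
The cost of agent $v$ is her \emph{eccentricity} $\ecc(v)=\max_x d(v,x)$. It becomes infinite if a move disconnects the graph. The radius and diameter of $G$ are
\[
R=\min_v\ecc(v),\qquad D=\max_v\ecc(v),
\]
so that $D\leq 2R$. The social cost is $\sum_v\ecc(v)$.

\paragraph{Stability}
A \emph{swap} by $v$ deletes an edge incident with $v$ and then inserts an edge $vw$ with $w\neq v$, unless that edge is present. We use three notions of stability.
\begin{itemize}
\item $G$ is \emph{swap-stable} if no agent can lower her eccentricity by a swap.
\item $G$ is \emph{$k$-insertion-stable} if no agent can lower her eccentricity by inserting at most $k$ incident edges.
\item $G$ is \emph{stable at price $\alpha\geq0$} if no agent can lower her eccentricity by more than $\alpha$ by inserting one incident edge.
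\end{itemize}
Deleting an edge never shortens a distance, so a $1$-insertion-stable network is swap-stable. A \emph{max equilibrium} in the sense of \cite{ADHL13} is a swap-stable network in which, moreover, deleting any edge raises the eccentricities of its endpoints. We will not need this extra condition. The \emph{price of anarchy} is the largest ratio between the social cost of a max equilibrium and that of a best network with the same numbers of vertices and edges.

\section{Common Antipodes in Stable Networks}

We first turn stability into a statement about distances alone. Say that $G$ is \emph{$(k,\tau)$-antipodal} if for any $k$ vertices, not necessarily distinct, there is a vertex at distance at least $D-\tau$ from all of them. For insertions the translation is direct. The proofs of the next two facts are in Appendix~A.

\begin{fact}\label{fact.insertion}
A network that is stable at price $\alpha$ is $(2,\,2\lfloor\alpha\rfloor+2)$-antipodal. For $k\geq1$, a $k$-insertion-stable network is $(k+1,\,2)$-antipodal.
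\end{fact}

\begin{fact}[\cite{ADHL13}]\label{fact.ecc}
Every swap-stable network satisfies $D\leq R+1$.
\end{fact}

Swaps need more care. An agent may decline a useful link because each edge that she could give up is more useful still. This is a serious obstacle only where the network has no short cycles, and we next show that such regions are very large.

\begin{theorem}\label{thm.tree}
Let $G$ be swap-stable, let $v\in V$, and let $t$ be an integer with $0\leq t\leq R-7$. If $B(v,t)$ induces a tree, then $|B(v,t)|\geq 2^{\lfloor t/6\rfloor}$.
\end{theorem}

\begin{proof}
Root the tree at $v$, so that depth equals distance from $v$. We count each vertex among its own descendants. Call a vertex \emph{deep} if it has a descendant of depth $t$. The root is deep because $\ecc(v)\geq R>t$. It suffices to show that every deep vertex $p_0$ of depth at most $t-6$ has two deep descendants six levels below it.

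Choose a descending path $p_0,p_1,\dots,p_6$ of deep vertices. If some $p_i$ with $1\leq i\leq5$ has a deep child other than $p_{i+1}$, that child leads to a second deep vertex at the level of $p_6$. Suppose then that there is no such child.

Let $Z$ be the set of descendants of $p_1$ that are not descendants of $p_6$. The only deep vertices of $Z$ are $p_1,\dots,p_5$, so every vertex of $Z$ has depth less than $t$. All its neighbors in $G$ therefore lie in the ball. It follows that $p_0p_1$ and $p_5p_6$ are the only edges of $G$ leaving $Z$.

Let $G'$ be obtained when $p_0$ swaps $p_0p_1$ for $p_0p_6$. By stability, some vertex $x$ has
\begin{equation}\label{eq.witness}
d_{G'}(p_0,x)\geq \ecc(p_0)\geq R.
\end{equation}
In $G'$ we can walk from $p_0$ to $p_6$, up to $p_1$, and down to any vertex of $Z$ in at most $t+6<R$ steps. Hence $x\notin Z$.

Now take a shortest path from $p_3$ to $x$ in $G$. It needs at least three steps to leave $Z$. After it leaves $Z$ for the last time, the rest of it is a path of $G'$ from $p_0$ or $p_6$ to $x$. Thus
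\[
d_{G'}(p_0,x)\leq 1+\bigl(d(p_3,x)-3\bigr).
\]
With \eqref{eq.witness} this gives $d(p_3,x)\geq R+2$, contrary to Fact~\ref{fact.ecc}.
\end{proof}

\begin{theorem}\label{thm.dichotomy}
Let $G$ be swap-stable, let $v,w\in V$, and let $t$ be an integer with $1\leq t\leq R-7$. Then $|B(v,t)|\geq 2^{\lfloor t/6\rfloor}$, or some vertex is at distance at least $D-3t$ from both $v$ and $w$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.tree} we may assume that $B(v,t)$ does not induce a tree. A breadth-first tree of this ball, together with one more edge, then contains a cycle of length at most $2t+1$. Let $u$ be a vertex of this cycle and $e$ an edge of the cycle at $u$. Since $e$ can be replaced by the rest of the cycle, deleting it raises every distance by at most $2t-1$.

We claim that there is a vertex $x$ with
\[
d_{G-e}(u,x)\geq R\qquad\text{and}\qquad d_{G-e}(w,x)\geq R-1 .
\]
If $w=u$, take a vertex farthest from $u$. Otherwise let $u$ swap $e$ for $uw$. Her new distance to any $x$ is at most $\min\{d_{G-e}(u,x),\,1+d_{G-e}(w,x)\}$, and by stability it is at least $R$ for some $x$. This proves the claim.

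Using $R\geq D-1$ and $d(u,v)\leq t$, we conclude that
\begin{align*}
d(w,x)&\geq (R-1)-(2t-1)\geq D-2t-1\geq D-3t,\\
d(v,x)&\geq R-(2t-1)-t\geq D-3t.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor.log}
Let $t=6\lceil\log_2 n\rceil+6$. Every swap-stable network with $R\geq t+7$ is $(2,3t)$-antipodal.
\end{cor}

\begin{proof}
Here $2^{\lfloor t/6\rfloor}>n$, so the first alternative of Theorem~\ref{thm.dichotomy} cannot occur.
\end{proof}

\section{Diameter of Stable Networks}

We now use common antipodes to bound the diameter. We begin with the known examples, which show how long a stable network can be. We then prove the packing statement and apply it to priced insertions and to swaps.

\subsection{Examples}

For $k\geq1$ and $L\geq2$, let $T_{k,L}$ be the graph whose vertices are the points of $(\Z/2L\Z)^{k+1}$ with all coordinates of the same parity. Two points are adjacent when they differ by $\pm1$ in every coordinate. This is a Cayley graph of degree $2^{k+1}$ on $2L^{k+1}$ vertices.

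\begin{fact}[\cite{ADHL13}]\label{fact.torus}
The network $T_{k,L}$ has diameter $L$ and is $k$-insertion-stable.
\end{fact}

In particular, $T_{1,L}$ is swap-stable and has diameter $\sqrt{n/2}$. It supplies a common antipode for two vertices by spending one coordinate on each of them.

\subsection{Packing Three Balls}

For an integer $\rho\geq1$, call a vertex a \emph{$\rho$-midpoint} if it is the middle vertex of a shortest path of length $2\rho$. Such a vertex exists exactly when $D\geq2\rho$. The next theorem holds in every network.

\begin{theorem}\label{thm.packing}
Let $r,s,\tau$ be integers with $s\geq1$, $r\geq2s$ and $\tau\geq0$, and put $\rho=2r+\tau$. Let $m$ be the middle vertex of a shortest path of length $2\rho$, and let $v$ and $w$ be the two vertices of this path at distance $r$ from $m$. Suppose that some vertex $x$ is at distance at least $D-\tau$ from both $v$ and $w$.

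Then $v$ and $w$ are $r$-midpoints, and there is an $s$-midpoint $c$ such that
\[
B^\circ(v,r),\qquad B^\circ(w,r),\qquad B^\circ(c,s)
\]
are pairwise disjoint subsets of $B^\circ(m,\rho)$.
\end{theorem}

\begin{proof}
Since $2r\leq\rho$, the given path shows that $v$ and $w$ are $r$-midpoints, and their two balls lie in $B^\circ(m,\rho)$. These balls are disjoint because $d(v,w)=2r$.

From $D\geq2\rho$ we get
\[
d(m,x)\geq d(v,x)-r\geq 2\rho-\tau-r\geq\rho .
\]
Take a shortest path from $m$ to $x$, and let $c$ be its vertex at distance $\rho-s$ from $m$. The path continues for at least $s$ steps on each side of $c$, so $c$ is an $s$-midpoint. Also $B^\circ(c,s)\subseteq B^\circ(m,\rho)$.

It remains to separate $c$ from $v$ and $w$. No distance exceeds $D$, so
\[
d(c,x)=d(m,x)-(\rho-s)\leq D-\rho+s .
\]
Therefore
\[
d(v,c)\geq d(v,x)-d(c,x)\geq\rho-\tau-s=2r-s\geq r+s .
\]
The same holds for $w$. Hence $B^\circ(c,s)$ meets neither of the other two balls.
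\end{proof}

All three centers are again midpoints, so the theorem can be iterated. Up to the error $\tau$, it places two balls of half the radius and one of a quarter of the radius inside a given ball. This is the source of our exponent, since
\begin{equation}\label{eq.lambda}
\lambda^{j}=2\lambda^{j-1}+\lambda^{j-2}.
\end{equation}

\subsection{Priced Insertions}

\begin{theorem}\label{thm.antipodal}
For every integer $\tau\geq0$, a $(2,\tau)$-antipodal network satisfies
\[
D\leq4(2\tau+1)^{1-\theta}n^{\theta}.
\]
\end{theorem}

\begin{proof}
Put $b=2\tau+1$ and $\rho_j=b2^j-\tau$, so that $\rho_j=2\rho_{j-1}+\tau$. We claim that every $\rho_j$-midpoint $m$ satisfies
\[
|B^\circ(m,\rho_j)|\geq b\lambda^j .
\]
This ball contains $2\rho_j-1$ vertices of the path through $m$. That number is $b$ for $j=0$ and $3b$ for $j=1$, which settles these two cases. For $j\geq2$, apply Theorem~\ref{thm.packing} with $r=\rho_{j-1}$ and $s=\rho_{j-2}$. The claim then follows by induction from \eqref{eq.lambda}.

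If $D<2\rho_0$, then $D\leq\min\{b,n\}\leq b^{1-\theta}n^\theta$. Otherwise let $j$ be the largest index with $2\rho_j\leq D$. A $\rho_j$-midpoint exists, so $n\geq b\lambda^j$. Since $\lambda^\theta=2$,
\[
D<2\rho_{j+1}\leq4b\,2^j\leq4b\,(n/b)^\theta.\qedhere
\]
\end{proof}

Combining this with Fact~\ref{fact.insertion} gives the following.

\begin{cor}\label{cor.priced}
Every network that is stable at price $\alpha$ satisfies $D\leq4(4\alpha+5)^{1-\theta}n^\theta$. In particular, every $1$-insertion-stable network satisfies $D\leq 6n^\theta$.
\end{cor}

\begin{remark}
In the max-distance game with edge price $\alpha$, an agent pays her eccentricity plus $\alpha$ for each edge that she owns. In a greedy equilibrium \cite{Lenzner12}, no agent profits from buying, deleting or swapping one of her own edges. Every connected greedy equilibrium is thus stable at price $\alpha$, however its edges are owned.
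\end{remark}

\subsection{Swaps}

Corollary~\ref{cor.log} and Theorem~\ref{thm.antipodal} already give $D=O(n^\theta\log^{1-\theta}n)$ for swap-stable networks. We remove the logarithm by letting the error depend on the scale.

\begin{theorem}\label{thm.main}
Every swap-stable network on $n$ agents satisfies $D\leq292\,n^\theta$.
\end{theorem}

\begin{proof}
Define $\rho_0=1$ and $\rho_j=2\rho_{j-1}+36j$ for $j\geq1$. Then
\[
\rho_j=73\cdot2^j-36j-72 .
\]
We prove by induction that every $\rho_j$-midpoint $m$ satisfies
\begin{equation}\label{eq.growth}
|B^\circ(m,\rho_j)|\geq\lambda^j .
\end{equation}
For $j=0$ and $j=1$, the $2\rho_j-1$ vertices of the path through $m$ suffice.

Let $j\geq2$. Let $v$ and $w$ be the vertices at distance $\rho_{j-1}$ from $m$ on a shortest path of length $2\rho_j$ with middle vertex $m$. Put $t=12j$. Since
\[
R\geq D/2\geq\rho_j\geq36j\geq t+7,
\]
Theorem~\ref{thm.dichotomy} applies and leaves two cases.

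\smallskip
\noindent{\bf Case 1: $|B(v,t)|\geq2^{2j}$.} We have $\rho_{j-1}+t<\rho_j$, so $B(v,t)\subseteq B^\circ(m,\rho_j)$. Since $4>\lambda$, this gives \eqref{eq.growth}.

\smallskip
\noindent{\bf Case 2: some vertex is at distance at least $D-36j$ from both $v$ and $w$.} Apply Theorem~\ref{thm.packing} with $r=\rho_{j-1}$, $s=\rho_{j-2}$ and $\tau=36j$. The recurrence for $\rho_j$ gives $r\geq2s$ and $2r+\tau=\rho_j$, as required. By induction and \eqref{eq.lambda},
\[
|B^\circ(m,\rho_j)|\geq2\lambda^{j-1}+\lambda^{j-2}=\lambda^j .
\]

\smallskip
This proves \eqref{eq.growth}. The theorem is trivial if $D<2$. Otherwise let $j$ be the largest index with $2\rho_j\leq D$. A $\rho_j$-midpoint exists, so $n\geq\lambda^j$, and
\[
D<2\rho_{j+1}<292\cdot2^j\leq292\,n^\theta.\qedhere
\]
\end{proof}

\begin{cor}\label{cor.poa}
The price of anarchy of the maximum version of the basic network creation game is $O(n^\theta)$.
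\end{cor}

\begin{proof}
A max equilibrium has social cost at most $nD$, and every network on $n\geq2$ agents has social cost at least $n$.
\end{proof}

\section{Vertex-Transitive Networks}

We show in this section that the tori of Fact~\ref{fact.torus} have the best possible exponent among symmetric networks of bounded degree. We need the following result of Benjamini, Finucane and Tessera. A \emph{polyhedral Finsler torus} of dimension $h$ is the space $\mathbb{R}^h/\Z^h$ with the quotient metric of a norm whose unit ball is a polytope.

\begin{theorem}[{\cite[Theorem 2]{BFT17}}]\label{thm.bft}
Let $(G_i)$ be a sequence of finite connected vertex-transitive graphs of bounded degree. Suppose that $G_i$ has $n_i$ vertices and diameter $D_i$, where $n_i\to\infty$ and $n_i=O(D_i^{\,q})$. Divide all distances in $G_i$ by $D_i$. Then a subsequence converges in the Gromov--Hausdorff distance to a polyhedral Finsler torus of dimension at most $q$.
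\end{theorem}

\begin{theorem}\label{thm.transitive}
Fix integers $k,\Delta\geq1$ and a real $\epsilon>0$. There is a constant $C$ such that every $k$-insertion-stable vertex-transitive network of degree at most $\Delta$ satisfies
\[
D\leq C\,n^{1/(k+1)+\epsilon}.
\]
For $k=1$ it is enough that the network be swap-stable.
\end{theorem}

\begin{proof}
Suppose not. Then there are such networks $G_i$ with $D_i\geq i\,n_i^{1/(k+1)+\epsilon}$. Thus $D_i\to\infty$, $n_i\to\infty$, and $n_i\leq D_i^{\,q}$ for a fixed $q<k+1$. By Theorem~\ref{thm.bft} we may assume that the rescaled networks converge to a polyhedral Finsler torus $\T$ of dimension $h\leq k$. The diameter of $\T$ is $1$, so $h\geq1$.

\smallskip
\noindent{\bf Step 1: Any $k+1$ points of $\T$ have a common antipode.}
For large $i$, the network $G_i$ is $(k+1,\tau_i)$-antipodal with $\tau_i=o(D_i)$. For insertions this is Fact~\ref{fact.insertion}. For swaps it follows from Corollary~\ref{cor.log}, because $\log n_i=O(\log D_i)$ and the radius of $G_i$ is at least $D_i/2$.

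Let $y_0,\dots,y_k\in\T$. Convergence gives correspondences between $\T$ and the rescaled $G_i$ whose distortions tend to zero. Choose vertices of $G_i$ corresponding to $y_0,\dots,y_k$, and a vertex at distance at least $D_i-\tau_i$ from all of them. A point $x_i\in\T$ corresponding to that vertex is at distance at least $1-o(1)$ from every $y_j$. By compactness the points $x_i$ have a limit point $x$, and $x$ is at distance exactly $1$ from every $y_j$.

\smallskip
\noindent{\bf Step 2: Counting dimensions.}
Let $\Sigma\subset\mathbb{R}^h$ be the unit sphere of the norm. It is a finite union of polytopes of dimension $h-1$. Two points of $\T$ at distance $1$ differ, modulo $\Z^h$, by an element of $\Sigma$. By Step 1, the Lipschitz map
\[
[0,1]^h\times\Sigma^{k+1}\longrightarrow\T^{k+1},\qquad
(x,\sigma_0,\dots,\sigma_k)\longmapsto(x+\sigma_0,\dots,x+\sigma_k),
\]
is therefore onto. A Lipschitz map cannot increase Hausdorff dimension, so
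\[
(k+1)h\leq h+(k+1)(h-1).
\]
This says that $h\geq k+1$, a contradiction.
\end{proof}

Together with Fact~\ref{fact.torus}, this determines the exponent.

\begin{cor}
Fix $k\geq1$ and $\Delta\geq2^{k+1}$. Among vertex-transitive networks with at most $n$ agents and degree at most $\Delta$, the largest diameter of a $k$-insertion-stable network is $n^{1/(k+1)+o(1)}$. For fixed $\Delta\geq4$, the largest diameter of a swap-stable network in this class is $n^{1/2+o(1)}$.
\end{cor}

\section{Future Directions}

The main question left open is the correct exponent for general swap-stable networks, which lies between $1/2$ and $\theta$. By Theorem~\ref{thm.transitive}, a construction that beats the torus by a power of $n$ must give up symmetry or bounded degree.

Our packing argument counts vertices near a shortest path, but it does not count the antipodes themselves. A path of length $D$ has about $D^2/2$ pairs of vertices, and each pair needs a common antipode. If every vertex served only boundedly many pairs, we would get $D=O(\sqrt n)$. The difficulty is that one vertex may be nearly antipodal to a long stretch of the path. Can this happen along all shortest paths in a network of polynomial size?

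Finally, one can ask for the optimal exponent in general $k$-insertion-stable networks. The answer would measure how much shorter equilibria become as agents are able to weigh more links at once.

\appendix
\section*{Appendix A}

\begin{proof}[\emph{\textbf{Proof of Fact \ref{fact.insertion}}}]
We prove both statements together. Let $a\geq0$ and $k\geq1$ be integers, and suppose that no agent can lower her eccentricity by more than $a$ by inserting at most $k$ incident edges. The first statement is the case $k=1$, $a=\lfloor\alpha\rfloor$, since eccentricities are integers. The second is the case $a=0$.

Let $v$ insert edges to $w_1,\dots,w_k$, skipping loops and edges already present. Her new distance to $x$ is
\[
\min\{d(v,x),\ 1+d(w_1,x),\ \dots,\ 1+d(w_k,x)\}.
\]
Taking $w_1$ to be a vertex of eccentricity $R$ shows that $\ecc(v)-a\leq R+1$ for every $v$. Hence $R\geq D-a-1$. For arbitrary $v,w_1,\dots,w_k$, some $x$ makes the displayed minimum at least $R-a$. This $x$ is at distance at least $R-a-1\geq D-2a-2$ from all $k+1$ vertices.
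\end{proof}

\begin{proof}[\emph{\textbf{Proof of Fact \ref{fact.ecc}}}]
Take a breadth-first tree rooted at a vertex $z$ of eccentricity $R$. Let $v\neq z$ swap the edge to her parent for $vz$. She still reaches her descendants in at most $R$ steps, and she reaches every other vertex through $z$ in at most $R+1$ steps. By stability, $\ecc(v)\leq R+1$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Fact \ref{fact.torus}}}]
The cyclic distances between corresponding coordinates of two vertices all have the same parity. A coordinate that arrives early can step back and forth while the others finish. So the distance between two vertices is the largest of these cyclic distances, and every eccentricity is $L$.

Number the coordinates $0,\dots,k$, and suppose that $v$ inserts edges to $w^1,\dots,w^k$. Put $x_0=v_0+L$. For $1\leq j\leq k$, let $x_j$ be whichever of $w^j_j+L$ and $w^j_j+L+1$ has the parity of $x_0$. Then $x$ is a vertex with $d(v,x)=L$ and $d(w^j,x)\geq L-1$ for every $j$. The eccentricity of $v$ is therefore still $L$.
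\end{proof}

\end{document}
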